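# How Far Iterated Elimination Goes: Polynomial Games and the Axioms of Set Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In infinite games the iterated elimination of strategies may have to continue into the transfinite. We determine how far it must continue, and which sets it can produce, when the payoffs are polynomials.

For strict dominance the answer lies beyond the projective hierarchy. There is a symmetric two-player game with cubic payoffs and integer coefficients in which every order of elimination takes at least $\kappa$ rounds. Here $\kappa>\omega_1$ is the closure ordinal of positive induction over the reals. Further, each sentence of second-order arithmetic is equivalent to the dominance solvability of a cubic game computed from it. So there is a cubic game whose dominance solvability is independent of ZFC and can be changed by forcing. The same holds for order independence. Degree three is optimal.

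We then show that rationalizability and strict dominance by a mixed strategy are strictly simpler. In polynomial games they yield exactly the analytic sets and need at most $\omega_1$ rounds, and solvability is $\Pi^1_1$-complete. On compact cubes solvability is $\Pi^0_2$-complete for all three notions.

## 1 Introduction

### 1.1 Motivation

Rationalizability (Bernheim [1984], Pearce [1984]) and the iterated elimination of strictly dominated strategies, in short IESDS, are meant to extract from a game the consequences of common knowledge of rationality. For compact games with continuous payoffs $\omega$ rounds are enough. Lipman [1994] found that other games can need more. Chen, Long and Luo [2007] and Apt [2007] therefore admitted arbitrary ordinals, and Apt gave conditions under which the competing definitions of each procedure agree.

It is natural to ask how much of this machinery is needed for games given by simple formulas. One might expect very little to be needed for polynomial payoffs. By Tarski's quantifier elimination each round can then be computed exactly, and so can the set of pure Nash equilibria. The following example indicates why this expectation is wrong.

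**Example 1** *Challenges and replies.* Fix a polynomial $F$ in three variables. Consider the symmetric two-player game on $\mathbb R^3$ in which the strategy $s=(x,u,c)$ earns against $t=(y,v,d)$ the payoff
$$p(s,t):=-(x-y)^2+c(2-c)\bigl(d^2+(1-d)^2F(x,u,y)^2\bigr).$$
Each strategy with $c=1$ is a best response to itself, so it is never removed. Against these strategies, the payoff difference of two strategies with different first coordinates is a non-constant affine function of $y$. So a strategy can be dominated only by one with the same first coordinate.

It follows that $(x,u,0)$ is dominated exactly when, for some $\tilde u$, no remaining strategy $(y,v,0)$ satisfies $F(x,\tilde u,y)=0$. Let $X$ be the set of first coordinates of the remaining strategies with $c=0$. One round of IESDS replaces $X$ by
$$\{x\mid \forall u\ \exists y\in X\ F(x,u,y)=0\}.$$
So $x$ survives if every challenge $u$ has a surviving reply $y$. Each round adds an alternation of quantifiers over the reals. □

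We shall see that the iteration of such steps captures every positive inductive definition over the reals, and that cubic payoffs suffice for this.

### 1.2 Approach and summary of results

As in Apt [2007], we view the elimination procedures as operators on the lattice of restrictions of a game. We compare them with the inductive definitions of Moschovakis [1974]. The main step is the Simulation Theorem 1, which reproduces such a definition inside a cubic game. In this game all four versions of IESDS considered by Apt coincide and are order independent. So the conclusions do not depend on the version one prefers.

Call a game *solvable* if a single joint strategy survives. Our results for polynomial games are as follows, where a *slice* of a set is its preimage under an injective affine map.

| Strategy sets | Procedure | Slices of outcomes | Rounds | Solvability |
|---|---|---|---|---|
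| $\mathbb R^d$, degree $\le 2$ | IESDS | affine | finitely many | decidable |
| $\mathbb R^d$, degree $\ge 3$ | IESDS | exactly the coinductive sets | $\kappa$, attained | not definable in second-order arithmetic |
| $\mathbb R^d$, degree $\ge4$ | rationalizability, mixed dominance | exactly the analytic sets | $\omega_1$, attained | $\Pi^1_1$-complete |
| $[0,1]^d$, degree $\ge4$ | all three | compact (known) | at most $\omega$ (known) | $\Pi^0_2$-complete |

The upper bounds refer to the monotonic versions of the procedures. Three consequences deserve mention.

- There is a cubic game for which ZFC proves that exactly one joint strategy is rationalizable, but does not decide whether IESDS finds it.
- There is a cubic game for which ZFC does not decide whether IESDS stops before round $\omega_2$.
- No condition expressible in second-order arithmetic characterizes order independence, even for cubic games.

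### 1.3 Plan of the paper

Section 2 recalls the elimination operators, and Section 3 gives a normal form for inductive definitions. In Section 4 we construct the cubic games and in Section 5 we draw the consequences for IESDS. Section 6 deals with rationalizability and mixed dominance, and Section 7 with compact strategy sets. In Section 8 we compare our results with earlier ones, of which the closest are those of Arieli [2010] and Zoble [2025]. Section 9 concludes.

## 2 Game theoretic preliminaries

### 2.1 Games and elimination operators

A **game** is a tuple $H=(T_1,\dots,T_n,p_1,\dots,p_n)$, with $n\ge2$, of non-empty strategy sets and real payoff functions. It is **polynomial** if the payoffs are polynomials and, unless stated otherwise, $T_i=\mathbb R^{d_i}$. By a **cubic** (**quartic**) game we mean a polynomial game of degree at most three (four) with integer coefficients. A symmetric two-player game is given by one function $p(s,t)$, the payoff of $s$ against $t$.

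A **restriction** is a tuple $G=(S_1,\dots,S_n)$ with $S_i\subseteq T_i$. Restrictions are ordered by componentwise inclusion. We write $\Delta A$ for the set of finitely supported distributions on $A$. For a pure or mixed strategy $m_i$, we write $m_i\succ_G s_i$ if $p_i(m_i,t)>p_i(s_i,t)$ for all $t\in S_{-i}$.

The **beliefs** of player $i$ in $G$ are the elements of $S_{-i}$, or of $\prod_{j\ne i}\Delta S_j$, or of $\Delta S_{-i}$. Our results hold for each of these three choices.

The **global** operators are defined by
$$\begin{aligned}
GS(G)_i&:=\{s_i\in T_i\mid \neg\exists s_i'\in T_i\ \ s_i'\succ_G s_i\},\\
MGS(G)_i&:=\{s_i\in T_i\mid \neg\exists m_i\in \Delta T_i\ \ m_i\succ_G s_i\},\\
GR(G)_i&:=\{s_i\in T_i\mid \text{for some belief }\mu\text{ in }G,\ \forall s_i'\in T_i\ \ p_i(s_i,\mu)\ge p_i(s_i',\mu)\}.
\end{aligned}$$
The **local** operators $LS$, $MLS$ and $LR$ are obtained by taking $s_i'$ from $S_i$ and $m_i$ from $\Delta S_i$. The **contracting version** of an operator $O$ is $\overline O(G):=O(G)\cap G$. The customary IESDS iterates $\overline{LS}$, while $GS$ is due to Milgrom and Roberts [1990].

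For an operator $O$ on a complete lattice, let $O^0$ be the largest element, let $O^{\alpha+1}:=O(O^\alpha)$, and take intersections at limits. The least $\alpha$ with $O^{\alpha+1}=O^\alpha$ is the **closure ordinal** $\alpha_O$, and $O^\infty:=O^{\alpha_O}$ is the **outcome**. If $O$ is monotonic, then its iterations decrease, the outcome exists, and $G\subseteq O(G)$ implies $G\subseteq O^\infty$.

We call $H$ **$O$-solvable** if each component of $O^\infty$ is a singleton. The global operators are monotonic, satisfy $GR(G)\subseteq MGS(G)\subseteq GS(G)$, and never remove a pure Nash equilibrium. If one of them solves $H$, then the surviving joint strategy is a pure Nash equilibrium.

### 2.2 When the versions of IESDS coincide

An **elimination sequence** of length $\gamma$ is a sequence $(G^\alpha)_{\alpha\le\gamma}$ of restrictions such that

- $G^0=H$, and intersections are taken at limits,
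- $\overline{LS}(G^\alpha)\subseteq G^{\alpha+1}\subsetneq G^\alpha$ for $\alpha<\gamma$,
- $G^\gamma$ is a fixpoint of $\overline{LS}$.

These are the iterations of Apt's relaxations of $\overline{LS}$. IESDS is **order independent** in $H$ if all elimination sequences have the same last term. We call $H$ **unambiguous** if $GS$, $\overline{GS}$, $LS$ and $\overline{LS}$ have the same iterations, and every elimination sequence ends in $GS^\infty$ and has length at least $\alpha_{GS}$.

Part (i) below is a variant of Apt [2007, Lemma 3 and Theorem 5]. Part (ii) adapts an argument of Dufwenberg and Stegeman [2002].

**Lemma 1** *Consider the following property of player $i$.*

**C** *For every $G\supseteq GS^\infty$, each strategy in $T_i\setminus GS(G)_i$ is strictly dominated on $G$ by an element of $GS(G)_i$.*

*(i) If all players have property* **C**, *then $H$ is unambiguous.*

*(ii) In a polynomial game, player $i$ has property* **C** *if for some $t^0\in (GS^\infty)_{-i}$ we have $p_i(s_i,t^0)\to-\infty$ as $|s_i|\to\infty$.*

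**Proof.** (i) Take an elimination sequence. By induction and the monotonicity of $GS$ we have $GS^\alpha\subseteq G^\alpha$. A strategy removed before stage $\alpha$ is still dominated on $G^\alpha$, so $GS(G^\alpha)\subseteq G^\alpha$. Property **C** now gives
$$LS(G^\alpha)=GS(G^\alpha)\subseteq G^\alpha.\tag{1}$$
Hence $G^\gamma$ is a fixpoint of $GS$, and $G^\gamma\subseteq GS^\infty\subseteq GS^\gamma\subseteq G^\gamma$. So $G^\gamma=GS^\infty$ and $\gamma\ge\alpha_{GS}$. Applying (1) to the iterations of $\overline{LS}$ shows that the four operators have the same iterations.

(ii) Let $s_i'\succ_G s_i$. The set of all $r$ with $p_i(r,t)\ge p_i(s_i',t)$ for every $t\in S_{-i}$ is non-empty. It is compact because $t^0\in S_{-i}$. Let $r$ maximize $p_i(\cdot,t^0)$ on this set. Then $r\succ_G s_i$. A strategy dominating $r$ on $G$ would lie in the same set and do better against $t^0$. So $r\in GS(G)_i$. □

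## 3 Inductive definitions over the reals

Let $\mathbf R:=(\mathbb R,+,\cdot,<,0,1,\mathbb Z)$. Sentences about $\mathbf R$ and sentences of second-order arithmetic can be effectively translated into each other. The sets definable in $\mathbf R$ with real parameters are the projective sets.

Let $\varphi(y,S)$ be a first-order formula over $\mathbf R$, possibly with parameters, in which $y$ ranges over $\mathbb R^k$ and the additional $k$-ary predicate $S$ occurs only positively. It defines a monotonic operator $S\mapsto\{y\mid\varphi(y,S)\}$, which we also denote by $\varphi$.

A set is **coinductive** if it is a slice of some $\varphi^\infty$. Here $\varphi$ can be taken without parameters, since these can be appended to $y$. We write $\kappa$ for the supremum of the closure ordinals $\alpha_\varphi$.

We use two results of Moschovakis [1974], who states them dually, for least fixpoints.

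**Parametrization Theorem** (Section 5D) *For each $k\geq 1$ there is a coinductive $U\subseteq\mathbb R^{k+1}$ such that every coinductive subset of $\mathbb R^k$ has the form $\{y\mid(y,c)\in U\}$. The complement of $U$ is not coinductive.*

**Closure Theorem** (Section 2B) *If $\alpha_\varphi<\kappa$, then the complement of $\varphi^\infty$ is coinductive.*

All projective sets are coinductive, so $U$ is not projective. The two theorems imply that the supremum $\kappa$ is attained, so $\kappa<(2^{\aleph_0})^+$.

If $\prec$ is a projective well-founded relation, then its height is the closure ordinal of $\exists z\,(z\prec y\wedge S(z))$. One can always add a point on top, so $\kappa$ exceeds all such heights. In particular $\kappa>\omega_1$, as one sees by comparing the codes of countable well-orderings.

We now bring these definitions into the form suggested by Example 1. Below, a **$\mathbb Q$-semialgebraic** set is a Boolean combination of polynomial inequalities with integer coefficients.

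**Definition 1** A **challenge system** consists of a $\mathbb Q$-semialgebraic set $W\subseteq\mathbb R^m\times\mathbb R^l$ and a linear map $\pi:\mathbb R^m\to\mathbb R^l$ with integer coefficients. With $W_x:=\{w\mid(x,w)\in W\}$, its operator is
$$\Phi(X):=\{x\in\mathbb R^m\mid W_x\subseteq\pi(X)\}.$$

Note that $\Phi$ is defined by a positive formula. The proof of the next lemma uses the standard evaluation game of a formula.

**Lemma 2** *From a positive formula $\varphi(y,S)$ without parameters one can compute a challenge system, an integer point of $\Phi^\infty$, and an injective affine map $\iota$ with integer coefficients such that $\varphi^\infty=\iota^{-1}(\Phi^\infty)$.*

**Proof.** We may assume that $\varphi$ is in negation normal form, that the predicate $\mathbb Z$ is applied only to variables, and that $\varphi$ is a conjunction with the conjunct $0=0$. Let its variables be $a_1,\dots,a_h$, with $y=(a_1,\dots,a_k)$. Number its subformulas by integers.

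A *position* is a pair $(\psi,a)\in\mathbb R^{1+h}$ with $\psi$ a subformula. Each position is *universal* or *existential* and has *successors*, as follows.

- A conjunction is universal and a disjunction is existential. The successors are its two parts, with the same $a$.
- $\forall a_j\,\psi$ is universal and $\exists a_j\,\psi$ is existential. The successors are all $(\psi,a')$ where $a'$ agrees with $a$ outside coordinate $j$.
- $S(\tau)$, for a tuple $\tau$ of terms, is universal. Its only successor is $(\varphi,(\tau(a),0))$.
- If $|a_j|\ge1$, the literals $a_j\in\mathbb Z$ and $a_j\notin\mathbb Z$ are universal. The only successor is the same literal, with the value $a_j$ replaced by $|a_j|-1$.
- In all other cases a literal has no successors. It is universal if true and existential if false.

For $|a_j|<1$ the statement $a_j\in\mathbb Z$ means $a_j=0$. So all these notions are $\mathbb Q$-semialgebraic.

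Call a set of positions *safe* if it contains all successors of each of its universal positions and some successor of each of its existential positions. We claim that $y\in\varphi^\infty$ iff $(\varphi,(y,0))$ lies in a safe set.

Indeed, the positions that are true under $S:=\varphi^\infty$ form a safe set. Conversely, let $Y$ be safe and put $S:=\{y\mid(\varphi,(y,0))\in Y\}$. Then all positions in $Y$ are true under $S$. This follows by induction on the subformula, and for the literals involving $\mathbb Z$ by induction on $\lfloor|a_j|\rfloor$. Hence $S\subseteq\varphi(S)$, so $S\subseteq\varphi^\infty$.

Now let $x=(b,c)$ range over $\mathbb R^{1+h}\times\mathbb R^{1+h}$. Put $\pi(b,c):=(b,0)\in\mathbb R^{1+h}\times\mathbb R$ and
$$W_{(b,c)}:=\begin{cases}\{(b',0)\mid b'\text{ is a successor of }b\}&\text{if $b$ is a universal position,}\\ \{(c,0)\}&\text{if $b$ is an existential position with successor $c$,}\\ \{(0,1)\}&\text{otherwise.}\end{cases}$$

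If $X\subseteq\Phi(X)$, then the third case does not occur in $X$, and the first components of the elements of $X$ form a safe set. Conversely, let $Y$ be safe. Let $X$ consist of all $(b,c)$ such that $b\in Y$ and either $b$ is universal or $c\in Y$ is a successor of $b$. Then $\pi(X)=Y\times\{0\}$ and $X\subseteq\Phi(X)$.

So a universal position $b$ lies in a safe set iff $(b,0)\in\Phi^\infty$. We can therefore take $\iota(y):=((\varphi,(y,0)),0)$. The position formed by the literal $0=0$ and $a=0$ yields an integer point of $\Phi^\infty$. □

We also need the following well-known observation.

**Note 1** *Each $\mathbb Q$-semialgebraic set is the projection, onto the initial coordinates, of the common zero set of finitely many integer polynomials of degree at most two. These polynomials can be computed.*

**Proof.** Write the set using conjunctions and disjunctions of conditions $f=0$ and $f>0$. Replace $f>0$ by $z^2f-1=0$ with a new variable $z$. Replace conjunctions by sums of squares and disjunctions by products. Finally, introduce a new variable for each intermediate product in the resulting polynomial. □

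## 4 Strict dominance: the cubic games

Fix a challenge system $(W,\pi)$ and an integer point $x^*\in\mathbb R^m$. We construct a symmetric two-player cubic game that imitates $\Phi$ as long as $x^*$ survives, and collapses to a single joint strategy once $x^*$ is removed.

The idea is to let the opponent choose Lagrange multipliers. While all multipliers are available, a strategy can be dominated only by one that has the same values of certain quadratic functions. Within such a level set, the attempts at domination correspond to the challenges in $W$. The removal of $x^*$ causes the removal of the multipliers.

### 4.1 The construction

Apply Note 1 to the set $\{(x,w,|w|^2,|w|^2+|w|^4)\mid(x,w)\in W\}$. This gives a set $V\subseteq\mathbb R^N$ defined by equations $q_1=\dots=q_J=0$ of degree at most two. Denote the four initial blocks of $v\in\mathbb R^N$ by $v^x,v^w,v^a,v^b$. The polynomial $v^b-|v^w|^2-(v^a)^2$ vanishes on $V$, and we include it among the $q_j$.

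For $u=(u_0,\bar u)\in\mathbb R\times\mathbb R^N$ let $\hat q_j(u)$ be the quadratic form $u_0^2\,q_j(\bar u/u_0)$. Denote the initial blocks of $\bar u$ by $u^x,u^w,u^a,u^b$, and put
$$Q(x,u):=\bigl(\hat q_1(u),\dots,\hat q_J(u),\ u^x-u_0x\bigr).$$
Then $Q(x,0)=0$ for all $x$.

A strategy is a tuple
$$s=(x,u,g,o,e,\lambda),\qquad x\in\mathbb R^m,\quad u,o\in\mathbb R^{1+N},\quad g,e\in\mathbb R,\quad\lambda\in\mathbb R^r,$$
where $r$ is the number of coordinates of
$$I(s):=\bigl(x,\ \ o-u,\ \ Q(x,u),\ \ |u|^2+|o|^2+g^2,\ \ e^2+|\lambda|^2\bigr).$$
We write the strategy of the opponent as $t=(x',u',g',o',e',\lambda')$ and define
$$\begin{aligned}
\delta(t)&:=|u'|^2+(g'-1)^2,\\
K(t)&:=\delta(t)+|x'-x^*|^2,\\
L(u,t)&:=u_0\bigl(\delta(t)+|\pi x'|^2\bigr)-2\langle u^w,\pi x'\rangle+u^a.
\end{aligned}$$
The game $H(W,\pi,x^*)$ has the payoff function
$$p(s,t):=-|s|^2+\langle\lambda',I(s)\rangle+L(o,t)+e\,K(t).\tag{2}$$
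It has degree three and integer coefficients. We record three of its properties.

First, the value $I(s)$ determines $|s|^2$ and $o-u$, and $L$ is linear in its first argument. Hence
$$I(\tilde s)=I(s)\quad\text{implies}\quad p(\tilde s,t)-p(s,t)=L(\tilde u-u,t)+(\tilde e-e)K(t).\tag{3}$$

Second, consider the solutions $u$ of $Q(x,u)=0$. If $u_0=0$, then the equation $u_0u^b=|u^w|^2+(u^a)^2$ gives $L(u,t)=0$ for all $t$. The solutions with $u_0=\varepsilon\ne0$ are exactly the vectors $\varepsilon(1,v)$ with $v\in V$ and $v^x=x$. For these $v$ the block $v^w$ ranges over $W_x$, and
$$L(\varepsilon(1,v),t)=\varepsilon\bigl(\delta(t)+|\pi x'-v^w|^2\bigr).\tag{4}$$

Third, if $\lambda'=0$, then
$$p(s,t)=-|(x,u,g,\lambda)|^2+\bigl(L(o,t)-|o|^2\bigr)+\bigl(eK(t)-e^2\bigr),\tag{5}$$
and this depends on $t$ only through $(x',u',g')$. Let $Z$ be the set of strategies with $(x,u,g,\lambda)=0$. The function $p(\cdot,t)$ is the same for all $t\in Z$. It has a unique maximizer $s^\circ$, and $s^\circ\in Z$.

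### 4.2 The iterations

By symmetry $GS^\alpha$ has the form $(S^\alpha,S^\alpha)$. Call a strategy **plain** if $u=0$ and $g=1$, that is, if $\delta$ vanishes on it. For $x\in\mathbb R^m$ let $s_x$ be the plain strategy $(x,0,1,0,0,0)$.

**Theorem 1 (Simulation)** *Consider the game $H(W,\pi,x^*)$.*

*(i) It is unambiguous, and $(s^\circ,s^\circ)$ is a strict Nash equilibrium.*

*(ii) If $x^*\in\Phi^\infty$, then $\Phi^\alpha=\{x\mid s_x\in S^\alpha\}$ for all $\alpha$, and $S^\infty$ is infinite.*

*(iii) If $x^*\notin\Phi^\infty$, then $S^\infty=\{s^\circ\}$.*

**Proof.** By (5), $s^\circ$ is the unique best response to itself, and $p(s,s^\circ)\to-\infty$ as $|s|\to\infty$. So (i) follows from Lemma 1.

Let $M:=\{(0,0,0,0,0,\lambda)\mid\lambda\in\mathbb R^r\}$ and consider the following statement.

**P**$(\alpha)$: $M\subseteq S^\alpha$; $s_x\in S^\alpha$ for all $x\in\Phi^\alpha$; and each plain strategy in $S^\alpha$ has its first block in $\Phi^\alpha$.

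It holds for $\alpha=0$ and is preserved at limit ordinals. We show in four steps that **P**$(\alpha)$ and $x^*\in\Phi^\alpha$ together imply **P**$(\alpha+1)$. We write $\succ$ for dominance on $(S^\alpha,S^\alpha)$.

*Step 1. If $\tilde s\succ s$, then $I(\tilde s)=I(s)$.*

For $t\in M$ the difference $p(\tilde s,t)-p(s,t)$ equals $\langle\lambda',I(\tilde s)-I(s)\rangle$ plus a constant. It is positive for all $\lambda'\in\mathbb R^r$, so its linear part vanishes.

*Step 2. $M\subseteq S^{\alpha+1}$.*

Suppose $s\in M$ and $\tilde s\succ s$. By Step 1, $|\tilde u|^2+|\tilde o|^2+\tilde g^2=0$, so $\tilde u=u=0$. By (3) the payoff difference is $(\tilde e-e)K(t)$. This vanishes at $t=s_{x^*}\in S^\alpha$, a contradiction.

*Step 3. If $x\in\Phi^{\alpha+1}$, then $s_x\in S^{\alpha+1}$.*

Suppose $\tilde s\succ s_x$. By Step 1 we have $\tilde x=x$, $\tilde e=0$ and $Q(x,\tilde u)=0$. By (3) the payoff difference is $L(\tilde u,t)$. It is not identically zero, so $\tilde u=\varepsilon(1,v)$ for some $\varepsilon\neq0$ and $v\in V$ with $v^w\in W_x$. Since $W_x\subseteq\pi(\Phi^\alpha)$, there is $y\in\Phi^\alpha$ with $\pi y=v^w$. By (4) the difference vanishes at $t=s_y\in S^\alpha$, a contradiction.

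*Step 4. If $x\notin\Phi^{\alpha+1}$, then each plain strategy $s=(x,0,1,o,e,\lambda)$ is dominated.*

Choose $w\in W_x\setminus\pi(\Phi^\alpha)$ and $v\in V$ with $v^x=x$ and $v^w=w$. Put
$$\tilde u:=\varepsilon(1,v),\qquad\tilde o:=o+\tilde u,\qquad\tilde g:=\sqrt{1+|o|^2-|\tilde u|^2-|\tilde o|^2},$$
where $\varepsilon>0$ is so small that the radicand is positive. The strategy $\tilde s:=(x,\tilde u,\tilde g,\tilde o,e,\lambda)$ satisfies $I(\tilde s)=I(s)$. By (3) and (4),
$$p(\tilde s,t)-p(s,t)=\varepsilon\bigl(\delta(t)+|\pi x'-w|^2\bigr).$$
Let $t\in S^\alpha$. If $t$ is not plain, then $\delta(t)>0$. If $t$ is plain, then $x'\in\Phi^\alpha$, so $\pi x'\ne w$. Hence $\tilde s\succ s$.

This establishes **P**$(\alpha+1)$. If $x^*\in\Phi^\infty$, it follows that **P**$(\alpha)$ holds for all $\alpha$, which proves (ii).

To prove (iii), let $\alpha$ be least with $x^*\notin\Phi^\alpha$. Then **P**$(\alpha)$ holds, so $K>0$ on $S^\alpha$. Take a strategy with $\lambda\ne0$ and replace $(e,\lambda)$ by $(\sqrt{e^2+|\lambda|^2},0)$. This preserves $I$ and increases $e$, so by (3) the new strategy dominates the old one. Hence $\lambda=0$ throughout $S^{\alpha+1}$.

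From now on (5) applies. Each strategy outside $Z$ is dominated by the one obtained by setting $(x,u,g,\lambda)$ to zero, so $S^{\alpha+2}\subseteq Z$. Against $Z$ the strategy $s^\circ$ dominates all others. Since $s^\circ$ is never removed, $S^{\alpha+3}=S^\infty=\{s^\circ\}$. □

## 5 Strict dominance: outcomes, rounds and solvability

We first identify the possible outcomes and the number of rounds. Call a game **Borel** if its strategy sets are Borel subsets of Euclidean spaces and its payoffs are Borel functions. Up to renaming strategies, this covers all games on Polish spaces with Borel payoffs.

**Theorem 2**

*(i) In every Borel game the components of $GS^\infty$ are coinductive and $\alpha_{GS}\le\kappa$.*

*(ii) For each $k\ge1$ there is an unambiguous symmetric two-player cubic game in which the slices of $S^\infty$ in $\mathbb R^k$ are exactly the coinductive subsets of $\mathbb R^k$. In this game $\alpha_{GS}=\kappa$, and every elimination sequence has length at least $\kappa$.*

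**Proof.** (i) Identify a restriction with a subset of the disjoint union of the strategy sets, placed in one Euclidean space. The condition
$$s_i\in T_i\ \wedge\ \forall s_i'\in T_i\ \exists t\in T_{-i}\ \Bigl(\bigwedge_{j\ne i}t_j\in S_j\ \wedge\ p_i(s_i,t)\ge p_i(s_i',t)\Bigr)$$
defines $GS$. It is a positive formula over $\mathbf R$ with parameters.

(ii) Take $U$ from the Parametrization Theorem. By Lemma 2 there is a challenge system such that $U$ is a slice of $\Phi^\infty$ and $\Phi^\infty$ contains an integer point $x^*$. Consider $H(W,\pi,x^*)$. By Theorem 1(ii), $U$ is a slice of $S^\infty$, and hence so is every coinductive subset of $\mathbb R^k$. By (i) there are no other slices.

Theorem 1(ii) also gives $\alpha_\Phi\le\alpha_{GS}$. If $\alpha_\Phi<\kappa$, then by the Closure Theorem the complement of $\Phi^\infty$ is coinductive. Then so is the complement of $U$, which is false. So $\alpha_{GS}=\kappa$. The last claim holds because the game is unambiguous. □

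So one cubic game needs as many rounds as any Borel game, and its outcome is not projective. We now turn to solvability and order independence.

**Theorem 3** *From a sentence $\sigma$ of second-order arithmetic one can compute cubic games $H_\sigma$ and $H'_\sigma$ for which ZFC proves the following.*

*(i) $H_\sigma$ is an unambiguous symmetric two-player game with a strict Nash equilibrium, and it is $GS$-solvable iff $\sigma$ is true.*

*(ii) $H'_\sigma$ has three players. If $\sigma$ is false, then $H'_\sigma$ is unambiguous. If $\sigma$ is true, then IESDS is not order independent in $H'_\sigma$.*

**Proof.** (i) Translate $\sigma$ into a sentence about $\mathbf R$. Apply Lemma 2 to $\varphi(y,S):=\neg\sigma$, in which $y$ and $S$ do not occur, and put $x^*:=\iota(0)$. Then $x^*\notin\Phi^\infty$ iff $\sigma$ is true. By Theorem 1 we can take $H_\sigma:=H(W,\pi,x^*)$.

(ii) Add to $H_\sigma$ a third player, who chooses $z\in\mathbb R$, receives $z\,K(s_1)$, and does not affect the other payoffs. The sets $S^\alpha$ below refer to $H_\sigma$.

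Suppose $\sigma$ is false. Then $s_{x^*}\in S^\infty$ and $K(s_{x^*})=0$. So the third player has no dominated strategy on any restriction containing $(S^\infty,S^\infty,\mathbb R)$. In particular this restriction is a fixpoint of $GS$, and so lies in the outcome. Hence the third player has property **C** vacuously, and the other two have it by Lemma 1(ii). So $H'_\sigma$ is unambiguous.

Suppose $\sigma$ is true. By removing only strategies of the first two players we reach $(\{s^\circ\},\{s^\circ\},\mathbb R)$. Since $K(s^\circ)>0$, each $z$ is now dominated by $z+1$. So for any $z$ we may pass to $(\{s^\circ\},\{s^\circ\},\{z\})$, which is a fixpoint of $\overline{LS}$. □

For the standard facts of set theory used below see Jech [2003].

**Corollary 1** *Assume that ZFC is consistent.*

*(i) There is a two-player cubic game whose solvability by IESDS is independent of ZFC. There is a three-player cubic game for which order independence of IESDS is independent of ZFC.*

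*(ii) For the game of Theorem 2(ii), the statement $\alpha_{GS}<\omega_2$ is independent of ZFC.*

*(iii) Neither the set of $GS$-solvable cubic games nor the set of cubic games with order independent IESDS is definable, without parameters, in second-order arithmetic.*

**Proof.** (i) Let $\sigma_0$ be the sentence "every real is constructible", which can be written in second-order arithmetic. It holds in Gödel's constructible universe and fails once a Cohen real is added. Take $H_{\sigma_0}$ and $H'_{\sigma_0}$.

(ii) Under the continuum hypothesis $\kappa<(2^{\aleph_0})^+=\omega_2$. On the other hand, by Harrington [1977] it is consistent with ZFC that $2^{\aleph_0}\ge\aleph_2$ and the reals have a projective well-ordering. In that case $\kappa>\omega_2$.

(iii) By Theorem 3, a definition of either set would yield a truth definition for second-order arithmetic within itself. This contradicts Tarski's undefinability theorem. □

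The degree in these results cannot be lowered.

**Note 2** *In a polynomial game of degree at most two, each component of each $GS^\alpha$ is an affine subspace or empty, and $\alpha_{GS}\le\sum_i(d_i+1)$. For integer coefficients $GS$-solvability is decidable.*

**Proof.** If $S_{-i}$ is empty, then so is $GS(G)_i$. Suppose $S_{-i}=t^0+E$ for a linear subspace $E$. Write $p_i(s,t)=f(s)+\langle s,Bt\rangle+h(t)$ and put $D:=(BE)^\perp$. Then $s'\succ_G s$ iff $s'-s\in D$ and $p_i(s',t^0)>p_i(s,t^0)$.

So $s\in GS(G)_i$ iff the Hessian of $f$ is negative semidefinite on $D$ and $\nabla f(s)+Bt^0$ is orthogonal to $D$. This defines an affine subspace or the empty set. Hence each round that changes the restriction lowers the dimension of a component or empties it. These finitely many rounds can be computed by quantifier elimination. □

## 6 Rationalizability and strict dominance by a mixed strategy

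### 6.1 Upper bounds

The definition of $MGS$ has the same alternation of quantifiers as that of $GS$. However, in polynomial games convexity makes this alternation harmless. For $GR$ the next theorem is a counterpart of the bound of Arieli [2010]. The new case is that of $MGS$.

**Theorem 4** *Consider a polynomial game and let $O$ be $GR$ or $MGS$. Then the components of $O^\infty$ are analytic and $\alpha_O\le\omega_1$. For games with integer coefficients, $O$-solvability is a $\Pi^1_1$ property.*

**Proof.** Identify restrictions with subsets of the disjoint union $\Sigma$ of the strategy sets. For $b\in\Sigma^{\mathbb N}$ let $[b]$ be the set of its entries. We first establish two facts.

(a) If $s\in O(G)$, then $s\in O(G')$ for some countable non-empty $G'\subseteq G$.

(b) The relation $s\in O([b])$ is Borel. For integer coefficients it is arithmetical, uniformly in the game.

For $GR$, (a) holds because beliefs have finite support. For (b), note that being a best response to some belief supported by given finitely many entries of $b$ is a semialgebraic condition.

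Consider now $MGS$ and a strategy $s$ of player $i$. Write $p_i(s',t)=\langle f(s'),h(t)\rangle$, where $f$ and $h$ are polynomial maps into a Euclidean space. For $B\subseteq T_{-i}$ put
$$C(B):=\{v\in\operatorname{conv}f(T_i)-f(s)\mid\langle v,h(t)\rangle\ge0\text{ for all }t\in B\}.$$
This set is convex and contains $0$. We claim that
$$s\in MGS(G)\iff\exists t\in S_{-i}\ \ \forall v\in C(S_{-i})\ \ \langle v,h(t)\rangle=0.\tag{6}$$

Indeed, $s$ is dominated on $G$ by a mixed strategy iff some $v\in C(S_{-i})$ satisfies $\langle v,h(t)\rangle>0$ for all $t\in S_{-i}$. This gives the implication from right to left. Conversely, let $s$ be undominated and take $v^*$ in the relative interior of $C(S_{-i})$. Then $\langle v^*,h(t)\rangle=0$ for some $t\in S_{-i}$. A linear function that is non-negative on a convex set and vanishes at a relative interior point vanishes on the whole set. This proves (6).

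By continuity, $C(B)$ does not change when $B$ is replaced by a dense subset. So for (a) we can take a countable dense subset of $G$ that contains the components of the witness $t$ in (6). (This step is related to the countable Helly property of convex sets, see Klee [1956].)

For (b), enumerate as $t^1,t^2,\dots$ the set $B$ of joint strategies of the opponents in $[b]$. If $B$ is empty, the relation is false. Let $C_k:=\operatorname{conv}f([-k,k]^{d_i})-f(s)$. This set is compact, and it is semialgebraic by Carathéodory's theorem. By compactness, some $v\in C(B)$ has $\langle v,h(t^j)\rangle>0$ iff
$$\exists k\geq1\ \forall m\ \ \exists v\in C_k\ \bigl(\langle v,h(t^j)\rangle\ge1/k\ \text{ and }\ \langle v,h(t^l)\rangle\ge0\text{ for all }l\le m\bigr).$$
For fixed $j,k,m$ the inner condition is semialgebraic, and it can be computed when the coefficients are integers. Together with (6) this gives (b).

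Now for $a,b\in\Sigma^{\mathbb N}$ write $a\to b$ if $[a]\subseteq O([b])$. By (b) this relation is Borel. By (a) and monotonicity,
$$[a]\subseteq O(G)\quad\text{implies that}\quad a\to b\text{ for some $b$ with }[b]\subseteq G.\tag{7}$$
So if $[a]\subseteq O^\infty$, an infinite path starts at $a$. Conversely, the entries along an infinite path form a restriction $G$ with $G\subseteq O(G)$. Hence $s\in O^\infty$ iff an infinite path starts at the constant sequence $(s,s,\dots)$. This condition is analytic, and for integer coefficients it is uniformly $\Sigma^1_1$.

Suppose $s\notin O^\infty$. Then $\to$ has no infinite path in the analytic set of sequences reachable from $(s,s,\dots)$. An analytic well-founded relation has countable height (Kechris [1995, Theorem 31.1]), so each such sequence $a$ has a countable rank. By (7) and induction on $\alpha$, $[a]\subseteq O^\alpha$ implies that the rank of $a$ is at least $\alpha$. So $s$ is removed at a countable stage, and $\alpha_O\le\omega_1$.

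Finally, the game is $O$-solvable iff it has a pure Nash equilibrium and no player has two strategies in $O^\infty$. The first condition is decidable and the second is $\Pi^1_1$. □

Since $\Pi^1_1$ statements are absolute between transitive models of ZFC, forcing cannot change $GR$-solvability or $MGS$-solvability. This separates these notions from IESDS within a single game.

**Corollary 2** *Let $\sigma_0$ be the sentence "every real is constructible". ZFC proves that the cubic game $H_{\sigma_0}$ is $GR$-solvable and $MGS$-solvable. If ZFC is consistent, it does not decide whether $GS^\infty=GR^\infty$ in this game.*

**Proof.** In the constructible universe the game is $GS$-solvable. It has a pure Nash equilibrium and $GR^\infty\subseteq MGS^\infty\subseteq GS^\infty$, so there it is also $GR$-solvable and $MGS$-solvable. By absoluteness these two statements are true. The last claim now follows from the proof of Corollary 1(i). □

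### 6.2 Lower bounds

For a binary relation $R$, let $R^\alpha$ denote the iterations of the operator $X\mapsto\{y\mid\exists z\in X\ yRz\}$. Then $R^\infty$ is the set of points at which an infinite $R$-path starts.

**Lemma 3** *Consider a symmetric two-player game whose strategy set contains $0$ and whose payoff is $p(s,t)=-|F(s,t)|^2$, where $F(0,t)=0$ for all $t$. Write $s\,R_F\,t$ if $F(s,t)=0$. Then for each operator $O$ of Section 2.1 and each $\alpha$ we have $O^\alpha=(R_F^\alpha,R_F^\alpha)$.*

**Proof.** Consider a restriction $(S,S)$ with $0\in S$. If $s\,R_F\,t$ for some $t\in S$, then $s$ earns against $t$ the maximal payoff $0$. Otherwise $s$ is strictly dominated on $(S,S)$ by the strategy $0\in S$. So the three global and the three local operators all retain exactly the strategies $s$ with $s\,R_F\,t$ for some $t\in S$. These include $0$. The claim follows by induction. It extends to the contracting versions because the iterations decrease. □

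Call a relation $\theta$ on $\mathbb R^k$ **Diophantine** if there is a $\mathbb Q$-semialgebraic set $A$ such that $y\,\theta\,z$ iff $(y,z,\nu)\in A$ for some $\nu\in\mathbb N^j$. By the theorem of Davis, Putnam, Robinson and Matiyasevich (see Matiyasevich [1993]), every computably enumerable relation on $\mathbb N$ can be effectively written in this form.

**Lemma 4** *From a Diophantine relation $\theta$ one can compute a quartic game as in Lemma 3 and an injective affine map $\iota$ such that*

- *$\iota(\theta^\alpha)\subseteq R_F^\alpha$ for all $\alpha$,*
- *$\theta^\infty=\iota^{-1}(R_F^\infty)$,*
- *$R_F^\infty=\{0\}$ iff $\theta^\infty=\emptyset$.*

**Proof.** We first remove the reference to $\mathbb N$. Define a $\mathbb Q$-semialgebraic relation $R$ on $\mathbb R^k\times\mathbb R^j$ by letting $(y,\nu)\,R\,(z,\nu')$ in two cases:

- $\nu=0$ and $(y,z,\nu')\in A$,
- $z=y$, and $\nu'$ arises from $\nu$ by subtracting $1$ from a coordinate that is at least $1$.

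Only finitely many steps of the second kind can occur in a row, and they can lead from $\nu$ to $0$ iff $\nu\in\mathbb N^j$. So each step $y\,\theta\,z$ yields a non-empty $R$-path from $(y,0)$ to $(z,0)$. Conversely, an infinite $R$-path visits points of the form $(y,0)$ infinitely often, and these visits form an infinite $\theta$-path.

By Note 1, $R$ is the projection of a set $V$ defined by equations $q_l(v)=0$ of degree at most two. Let $v^-$ and $v^+$ be the blocks of $v$ that hold the source and the target of a step. A strategy is a tuple $s=(b,c,x,v)$ with $b,c\in\mathbb R$ and $x\in\mathbb R^{k+j}$. With $t=(b',c',x',v')$, let $F(s,t)$ consist of
$$b^2-b,\quad c^2-c,\quad bc,\quad(1-b)x,\quad(1-c)v,\quad q_l(v)-(1-c)q_l(0)\ \text{ for all }l,$$
$$b(1-c'),\quad b(x-v'^-),\quad c(1-b'),\quad c(v^+-x').$$
These have degree at most two, and $F(0,t)=0$. For $s\ne0$, the relation $s\,R_F\,t$ holds in exactly two cases:

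- $s=(1,0,x,0)$, $c'=1$ and $v'^-=x$,
- $s=(0,1,0,v)$ with $v\in V$, $b'=1$ and $x'=v^+$.

In both cases $t\neq0$. So an infinite $R_F$-path from a non-zero strategy alternates between these two forms and traces an infinite $R$-path. Conversely, each $R$-step yields two $R_F$-steps.

Put $\iota(y):=(1,0,(y,0),0)$. The last two claims follow. The first follows by induction on $\alpha$, since $y\,\theta\,z$ yields a non-empty $R_F$-path from $\iota(y)$ to $\iota(z)$. □

**Theorem 5** *Let $O$ be $GR$ or $MGS$.*

*(i) For each $k\geq1$ there is a symmetric two-player quartic game with $\alpha_O=\omega_1$ in which the slices of $(O^\infty)_1$ in $\mathbb R^k$ are exactly the analytic subsets of $\mathbb R^k$.*

*(ii) $O$-solvability of symmetric two-player quartic games is $\Pi^1_1$-complete.*

**Proof.** (i) Let $B_0,B_1,\dots$ be a computable list of the compact boxes in $\mathbb R^k$ with rational corners, in which each box occurs infinitely often. Let $\#$ be a computable bijection from $\mathbb N^2$ to the positive integers. Define $\theta$ on $\mathbb R^{k+2}$ to consist of the pairs $((a,c,i),(a,c,j))$ such that
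$$i,j\in\mathbb N,\qquad a\in B_j,\qquad\exists m\in\mathbb N\ \ 2m+1\le2^{\#(i,j)}c<2m+2 .$$
This relation is Diophantine, since $2^{\#(i,j)}$ and the corners of $B_j$ are computable from $i$ and $j$. The last condition says that the binary digit of $c$ in place $\#(i,j)$ is $1$. In this way every irreflexive relation $E$ on $\mathbb N$ is coded by some $c\in[0,1)$. Take the game given by Lemma 4.

Let $A$ be a non-empty analytic set, say $A=f(\mathbb N^{\mathbb N})$ with $f$ continuous. For a finite sequence $\tau$ let $A_\tau$ be the image of the set of its infinite extensions. For the sequences $\tau$ with $A_\tau$ bounded choose distinct indices $j(\tau)\ge1$ such that
$$A_\tau\subseteq B_{j(\tau)}\quad\text{and}\quad\operatorname{diam}B_{j(\tau)}\le\sqrt k\,\operatorname{diam}A_\tau+2^{-|\tau|}.$$
Let $E$ lead from $0$ to each $j(\tau)$, and from $j(\tau)$ to $j(\tau')$ whenever $\tau'$ properly extends $\tau$. Let $c$ code $E$.

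Then $(a,c,0)\in\theta^\infty$ iff there is $\beta\in\mathbb N^{\mathbb N}$ such that $a\in B_{j(\tau)}$ for infinitely many initial segments $\tau$ of $\beta$. These boxes contain $f(\beta)$ and their diameters tend to zero, so this means $a=f(\beta)$. Hence $A$ is a slice of the outcome. The empty set is obtained with $c=0$. By Theorem 4 all slices are analytic.

Next, let $\alpha$ be countable. On the indices of the boxes that contain the origin choose a relation $E$ without infinite paths in which some $i$ has rank $\alpha$. If $c$ codes $E$, then $(0,c,i)\in\theta^\alpha\setminus\theta^\infty$. By Lemmas 3 and 4, $\alpha_O>\alpha$. With Theorem 4 this gives $\alpha_O=\omega_1$.

(ii) The problem whether a computably enumerable relation on $\mathbb N$ has no infinite path is $\Pi^1_1$-complete. Lemmas 3 and 4 reduce it to $O$-solvability, and Theorem 4 gives the upper bound. □

## 7 Compact strategy sets

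On compact strategy sets no transfinite rounds are needed. Nevertheless solvability remains undecidable.

**Theorem 6** *Let $O$ be $GS$, $MGS$ or $GR$. For polynomial games with integer coefficients and strategy sets $[0,1]^{d_i}$, $O$-solvability is $\Pi^0_2$-complete. It is $\Pi^0_2$-hard already for symmetric two-player quartic games.*

**Proof.** *Upper bound.* By Carathéodory's theorem we may bound the size of the supports of mixed strategies and beliefs in terms of the degree and the dimensions. The usual compactness argument then shows that $O$ preserves compactness and commutes with decreasing intersections of compact restrictions. So $O^\infty=O^\omega$. Each finite stage $O^k$ is semialgebraic and can be computed by quantifier elimination. The game is $O$-solvable iff it has a pure Nash equilibrium and for every $m\geq1$ there is $k$ such that all components of $O^k$ have diameter below $1/m$. This is a $\Pi^0_2$ condition.

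*Lower bound.* A configuration of a counter machine is a vector $c$ of natural numbers, where $c_0$ is the state and the other entries are the counters. Each of the finitely many transitions $\tau$ has a source state $a_\tau$, a set $Z_\tau$ of counters tested for zero, and an integer vector $D_\tau$. It leads from $c$ to $c+D_\tau$ if $c_0=a_\tau$, $c_j=0$ for $j\in Z_\tau$, and $c+D_\tau\ge0$. A machine is *mortal* if no configuration starts an infinite run.

Mortality is $\Pi^0_2$-hard (Kurtz and Simon [2007]). To see this, take a program $P$ and build a machine that stores numbers $n$ and $B$ and repeats the following loop. It clears all other counters, runs $P$ on input $n$ for at most $B$ steps, stops if $P$ stops, and otherwise increases $B$. Each inner loop decreases a counter, so from any configuration the machine stops or reaches the start of the main loop. Hence it is mortal iff $P$ stops on all inputs.

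Mortality is unaffected if we allow configurations with non-negative real entries, since rounding down turns a real run into an integer run.

Given a machine, let $V$ be the set of vectors $v=(v^-,v^+,(b_\tau)_\tau)\ge0$ that satisfy
$$\sum_\tau b_\tau=1,\qquad b_\tau(v^+-v^--D_\tau)=0,\qquad b_\tau(v^-_0-a_\tau)=0,\qquad b_\tau v^-_j=0\quad(j\in Z_\tau).$$
Write these equations as $q_l(v)=0$. The pairs $(v^-,v^+)$ with $v\in V$ are exactly the real steps of the machine. For $v,v'\in V$ with $v^+=v'^-$ we have $|v-v'|^2\le2\max_\tau|D_\tau|^2+2$. So we can compute an integer $C$ such that for all these pairs
$$1+|v'|^2\le C(1+|v|^2).\tag{8}$$

A strategy is a tuple $s=(u,y,z)$ with all coordinates in $[0,1]$. Here $y$ and $z$ are scalars, and $u=(u_0,\bar u)$ with $\bar u$ of the same format as $v$. With $\hat q_l$ defined as in Section 4.1 and $t=(u',y',z')$, let $F(s,t)$ consist of
$$\hat q_l(u)\ \text{ for all }l,\qquad|u|^2-u_0,\qquad y+z-u_0,\qquad u_0^2-Czu_0',\qquad u_0'u^+-u_0u'^-.$$
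These have degree at most two and $F(0,t)=0$. So Lemma 3 applies to the quartic game with payoff $-|F|^2$.

Suppose $s\,R_F\,t$ and $s\ne0$. Then $u_0>0$, since $u_0=0$ forces $u=0$ and $y=z=0$. Hence $u=u_0(1,v)$ with $v\in V$. Moreover $u_0'>0$ and $u'^-/u'_0=v^+$. So an infinite $R_F$-path from a non-zero strategy yields an infinite run.

Conversely, represent the steps of an infinite run by elements of $V$. To a step $v$ assign the strategy with
$$u:=\frac{(1,v)}{1+|v|^2},\qquad z:=\frac{u_0^2}{Cu_0'},\qquad y:=u_0-z,$$
where $u'$ belongs to the next step. By (8) we have $0<z\le u_0$, so all coordinates lie in $[0,1]$. These strategies are non-zero and form an infinite $R_F$-path.

So the game is $O$-solvable iff the machine is mortal. □

## 8 Comparison with earlier results

Arieli [2010] proved that for bounded continuous payoffs on Polish spaces the elimination of never best responses ends by round $\omega_1$, and that this bound is tight. Theorem 5 attains the same ordinal with a single quartic polynomial. Theorem 2 shows that the bound fails for IESDS and identifies the correct one. Boundedness of the payoffs plays no role in the latter result, since dominance by a pure strategy is unchanged when $p$ is replaced by $p/(1+|p|)$.

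Arbitrarily long eliminations are easy to obtain by writing a well-ordering into the payoffs. Zoble [2025, Section 2] gives an example of this kind on Polish spaces. He also reports that in games on the integers, solution concepts based on dominance are in general neither analytic nor coanalytic. Further, he shows that the equivalence of rationalizability and common belief in rationality, stated for all bounded games on Polish spaces, depends on the axioms of set theory. Our independence results concern a fixed game, given by finitely many integers.

Undecidability and Gödel incompleteness have been found in games before, for example by Jones [1982] for polynomial games with moves in $\mathbb N$, and by Tsuji, da Costa and Doria [1998]. Corollary 1 is of a different kind. Forcing does not change the natural numbers, so adding all true sentences of first-order arithmetic as axioms would not help to decide the statements in it. For dynamic games over the reals, Platzer [2015] showed that the computation of winning regions can take at least $\omega_1^{CK}$ iterations.

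Dufwenberg and Stegeman [2002] and Apt [2007] gave sufficient conditions for order independence. Crescenzi [2026] gave necessary and sufficient conditions for the local and global procedures to have the same outcomes. His conditions quantify over transfinite elimination sequences. By Theorem 3(ii) and the argument for Corollary 1(iii), they cannot be replaced by a condition that quantifies only over strategies, integers and countable sequences of them.

Finally, Dufwenberg and Stegeman singled out the compact games whose payoffs are upper semicontinuous in the player's own strategy. The ordinal $\kappa$ is attained in this class as well.

**Corollary 3** *There is a symmetric two-player Borel game on a sphere, with bounded payoffs that are continuous in the player's own strategy, in which $\alpha_{GS}=\kappa$ and $GS^\infty$ is not projective.*

**Proof.** In the game of Theorem 2(ii) replace $p$ by $\tilde p:=p-|I(s)|^2$. This affects neither (3) nor Step 1 in the proof of Theorem 1. So Theorem 1(ii) remains valid. Moreover $\langle\lambda',I\rangle-|I|^2\le|\lambda'|^2/4$, so for each $t$ we have $\tilde p(s,t)\to-\infty$ as $|s|\to\infty$.

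Pass to the payoff $\tilde p/(1+|\tilde p|)$ and to the one-point compactification of the strategy set. Let $\infty$ always earn $-1$, and let it act like $0$ when the opponent plays it. The resulting payoff is continuous in the player's own strategy. The strategy $\infty$ dominates nothing and is removed in the first round, and the iterations are otherwise unchanged. The claim follows as in Theorem 2. □

## 9 Concluding remarks

Apt [2007] argued that the study of games should not be confined to finitary methods. Our results determine how much more is needed, even when the payoffs are polynomials and the various definitions agree. Rationalizability and mixed dominance need all countable ordinals, but solvability by them is absolute. IESDS needs all of positive induction over the reals, and solvability by it depends on the axioms of set theory.

The games we constructed have high dimension and rely on exact ties between payoffs. We make no claim about generic polynomials or about games in which each player chooses a single number. We also leave open whether degree three suffices in Theorems 5 and 6, and whether the non-monotonic operator $\overline{LS}$ can need more than $\kappa$ rounds in a polynomial game that is not unambiguous.
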